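# Ideal conduction in the doped Hubbard chain: positivity at all temperatures and a logarithmic enhancement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous lower bounds on the Drude weights of integrable chains are derived from an impurity that can be moved through the system. We show that: (i) at every positive temperature, the Drude matrix of the charge, spin and energy currents of the Hubbard model is positive definite when the doping and magnetization are nonzero, and the magnetized Heisenberg chain is an ideal spin conductor; (ii) at infinite temperature and small doping δ, the long time limit of the Hubbard charge current correlation is at least of order (δ/U)² ln(1/|δ|). The second bound exceeds that of Zotos, Naef and Prelovšek by a factor that diverges at half filling. No Bethe ansatz or string hypothesis is used.

## 1 Introduction

The conservation laws of an integrable chain can prevent a current from decaying. Zotos, Naef and Prelovšek [1] made this idea quantitative with Mazur's inequality [2]. One of their two applications was the Hubbard model,

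$$H=-\sum_{x,\sigma}(c^\dagger_{x\sigma}c_{x+1\sigma}+{\rm h.c.})+U\sum_x(c^\dagger_{x\uparrow}c_{x\uparrow}-\tfrac12)(c^\dagger_{x\downarrow}c_{x\downarrow}-\tfrac12),\qquad U\ne0 .\tag{1}$$

Let $q^c=c^\dagger_\uparrow c_\uparrow+c^\dagger_\downarrow c_\downarrow-1$, $q^s=c^\dagger_\uparrow c_\uparrow-c^\dagger_\downarrow c_\downarrow$ and $q^E$ be its charge, spin and energy densities. Their sums are $Q^\nu$, and their currents obey $i[H,q^\nu_x]=j^\nu_x-j^\nu_{x+1}$. We work in the infinite volume state $\omega\propto\exp(-\beta H+h_cQ^c+h_sQ^s)$, whose doping is $\delta=\omega(q^c)$.

Write $\omega(A;B)=\omega(AB)-\omega(A)\omega(B)$ and $(A,B)=\sum_x\omega(A_x^\dagger;B)$, where $A_x$ is the translate of $A$. The Drude weights of linear response theory are

$$D_{\nu\nu'}=\frac\beta2\,C_{\nu\nu'},\qquad C_{\nu\nu'}=\lim_{t\to\infty}\frac1t\int_0^t(j^\nu(t'),j^{\nu'})\,dt' .\tag{2}$$

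For any current $j$ and conserved density $w$, Mazur's inequality reads $C\,(w,w)\ge|(j,w)|^2$. With the first nontrivial conservation law, at $\beta=0$ and $h_s=0$, it gives [1]

$$C_{cc}\ge\frac{U^2\delta^2(1-\delta^2)}{1+U^2(1+\delta^2)/2}.\tag{3}$$

Two questions remain. The first concerns finite temperature. Ideal conduction away from half filling is usually attributed to the same inequality [3], but this requires that the overlap $(j,w)$ does not vanish. By analyticity, the calculation at $\beta=0$ guarantees that only for generic parameters.

The second concerns the order $\delta^2$. Formulas for the Drude weight have been obtained from the thermodynamic Bethe ansatz [4] and from generalized hydrodynamics [5], assuming the string hypothesis. They predict that $C_{cc}/\delta^2$ diverges at half filling, and for the isotropic Heisenberg chain the predicted divergence is logarithmic [6]. The case $U=\infty$ has been treated directly [7]. For the Heisenberg chain, stronger Mazur bounds follow from quasilocal conservation laws [8,9]. We know of no rigorous improvement on the order $\delta^2$ for (1) at finite $U$.

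We prove the following two results.

**I. All temperatures.** Let $0<\beta<\infty$ and let the $\lambda_\nu$ be real. The current $\lambda_cj^c+\lambda_sj^s+\lambda_Ej^E$ can have zero Drude weight only if

$$\lambda_E=0,\qquad\lambda_ch_c=0,\qquad\lambda_sh_s=0.\tag{4}$$

Thus $D_{cc}>0$ at every nonzero doping, and the matrix $D$ is positive definite when $h_ch_s\neq0$. Moreover $C_{cc}\ge c\,\delta^2$ for small $h_c$, with $c=c(\beta,U,h_s)>0$. In the Heisenberg chain with any real anisotropy, the spin Drude weight is positive at every nonzero magnetization.

**II. Logarithmic enhancement.** Let $\beta=0$. There is $c>0$, depending only on $h_s$, such that for every $U\ne0$ and all sufficiently small $\delta\neq0$,

$$C_{cc}\ \ge\ c\,\frac{\delta^2}{U^2}\,\ln\frac1{|\delta|}.\tag{5}$$

Section 2 constructs the conservation laws. Section 3 proves I by analytic continuation of an impurity free energy. Section 4 proves II using impurities of large spin.

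## 2 Conservation laws of a movable impurity

By a movable impurity we mean two translation covariant families of operators, $v_x(u)$ on sites $x-1,x,x+1$ and an invertible $R_x(u)$ on sites $x,x+1$. They are analytic in $u$, conserve charge and magnetization, and satisfy

$$\alpha_x(H+v_{x+1})=H+v_x,\qquad\alpha_x(A)=R_x^{-1}AR_x .\tag{6}$$

Only finitely many terms of $H$ matter in (6). Integrable impurities of this kind go back to Andrei and Johannesson [10], and Pozsgay [11] used inserted sites to compute mean currents.

Differentiating (6) gives the continuity equation

$$[H+v_x,r_x]=\partial_uv_x-\alpha_x(\partial_uv_{x+1}),\qquad r_x=R_x^{-1}\partial_uR_x .\tag{7}$$

We now verify (6) for the two models.

### 2.1 Heisenberg model

Let $H=\sum_l(S^x_lS^x_{l+1}+S^y_lS^y_{l+1}+\Delta S^z_lS^z_{l+1})$. At $\Delta=0$ the total spin current is conserved and has positive variance, so assume $\Delta\ne0$.

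Put $d=z+z^{-1}=-2\Delta$ and $\varsigma=z^{1/2}|{\uparrow\downarrow}\rangle+z^{-1/2}|{\downarrow\uparrow}\rangle$. Let $e_x=\varsigma\varsigma^{\rm T}$ act on sites $x,x+1$. Then $H=\frac12\sum e_x$, up to constants and fields at the two ends, and the Temperley–Lieb relations $e_x^2=de_x$, $e_xe_{x\pm1}e_x=e_x$ hold. Take

$$R_x=1+ue_x,\qquad v_x=\tfrac12(u\,e_{x-1}e_x+\bar u\,e_xe_{x-1}),\qquad\bar u=-\frac u{1+du}.\tag{8}$$

Since $u+\bar u+du\bar u=0$, these relations give

$$R_x(e_{x-1}+2v_x)=e_{x-1}R_x+u^2e_x,\qquad(e_{x+1}+2v_{x+1})R_x=R_xe_{x+1}+u^2e_x .$$

Together they imply (6).

### 2.2 Hubbard model

Introduce four Majorana operators per site, with $(\gamma^i_x)^2=1$, through

$$c_{x\sigma}=(-i)^xd_{x\sigma},\qquad d_\uparrow=\tfrac12(\gamma^1+i\gamma^2),\qquad d_\downarrow=\tfrac12(\gamma^3+i\gamma^4).$$

For such quartets write $X\cdot Y=\sum_iX^iY^i$ and $\Gamma(X)=-X^1X^2X^3X^4$. Then

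$$H=\sum_x\big(\tfrac i2\gamma_x\cdot\gamma_{x+1}+g\Gamma_x\big),\qquad g=U/4 .$$

The pseudospin $\eta^3=q^c/2$, $\eta^+=d^\dagger_\uparrow d^\dagger_\downarrow$ is bilinear in $\gamma$. It is a spin ½ on the range of $P=(1+\Gamma)/2$ and vanishes on the kernel of $P$.

Add one auxiliary spin $\mathbf I$ of dimension $n\ge1$, carrying charge $2I^3$, and set

$$\kappa_x=(4\,\mathbf I\cdot\boldsymbol\eta_x+P_x)/n,\qquad G_x=e^{-i\phi\kappa_x}.$$

Addition of angular momenta gives $\kappa^2=P$. Since $P\gamma=\gamma(1-P)$,

$$\psi_x:=G_x\gamma_xG_x^{-1}=\cos\phi\;\gamma_x-i\sin\phi\,[\kappa_x,\gamma_x].\tag{9}$$

Let $a=\cos\theta$ and $b=\sin\theta$, and tie $\theta$ to $\phi$ by

$$a^2\sin\phi=2ngb .\tag{10}$$

The impurity is

$$\begin{aligned}R_x&=G_{x+1}\exp(\tfrac\theta2\gamma_x\cdot\gamma_{x+1}),\\ v_x&=\tfrac i2\big[b\,\gamma_{x-1}\cdot\gamma_{x+1}+(a-1)\gamma_{x-1}\cdot\gamma_x+(a\psi_x-\gamma_x)\cdot\gamma_{x+1}\big]-2b\sin\phi\;\kappa_x .\end{aligned}\tag{11}$$

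Both operators commute with $\mathbf I+\sum\boldsymbol\eta_x$ and with $Q^s$. For real angles, $R_x$ is unitary and $v_x$ is Hermitian.

The case $n=1$ is a fermionic form of Shastry's Lax operator [12]. Larger auxiliary spaces are known from su(2|2) bound state scattering [13] and from Popkov and Prosen [14]. We expect (11) to be a form of these, but we verify (6) directly.

Put $X=\gamma_x$ and $Y=\gamma_{x+1}$. Then

$$\alpha_x(\psi_{x+1})=\bar X:=aY-bX,\qquad\alpha_x(\gamma_x)=\bar Y:=aX+bY .\tag{12}$$

The couplings to $\gamma_{x-1}$ on the two sides of (6) agree by (12). Those to $\gamma_{x+2}$ agree because $a\bar X+b\bar Y=Y$. By (9), the remaining terms of $H+v_x$ on these two sites are $\frac i2a\cos\phi\,X\cdot Y+F(X,Y)$, where

$$F(X,Y)=g\Gamma(X)+g\Gamma(Y)+\tfrac12a\sin\phi\,[\kappa(X),X]\cdot Y-2b\sin\phi\,\kappa(X).$$

On the left of (6), use $\gamma=\cos\phi\,\psi+i\sin\phi[\kappa,\psi]$ and the fact that $G$ commutes with $\kappa$ and $\Gamma$. The remaining terms there become $-\frac i2a\cos\phi\,\bar X\cdot\bar Y+F(\bar X,\bar Y)$. Since $\bar X\cdot\bar Y=-X\cdot Y$, we only need $F(\bar X,\bar Y)=F(X,Y)$.

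Represent $\Gamma(sX+tY)$ by the commuting symbol $(sX+tY)^4$, and $\mathbf I\cdot\boldsymbol\eta(sX+tY)$ by $(sX+tY)^2$, and extend linearly. The Clifford relations give

$$[P(X),X]\cdot Y=\partial_t\Gamma(X+tY)|_{t=0},\qquad[\boldsymbol\eta(X),X]\cdot Y=2\,\partial_t\boldsymbol\eta(X+tY)|_{t=0}.$$

Apart from a constant, $F$ therefore consists of the quadratic symbol $(8\sin\phi/n)X\bar X$ and, by (10), the quartic symbol

$$g\Big[Y^4+\frac{4b}aX^3Y+\Big(1-\frac{2b^2}{a^2}\Big)X^4\Big]=\frac g{a^4}\Big[X^4+\bar X^4+4bX\bar X(X^2+\bar X^2)+6b^2X^2\bar X^2\Big].\tag{13}$$

The substitution $(X,Y)\to(\bar X,\bar Y)$ is an involution, so it exchanges $X$ and $\bar X$. Both symbols are invariant under this exchange, which proves (6).

## 3 Free energy analysis at finite temperature

In this section $\beta>0$. For the Hubbard model we take $n=1$ and $u=\theta$, on the branch $\phi(0)=0$. In both models $v_x(0)=0$ and $R_x(0)=1$.

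Let $\mathcal B$ be the Banach algebra of observables $A=\sum_kA_k$, with $A_k$ supported in $[-k,k]$, under the norm $\inf\sum_k2^k\|A_k\|$. Fermionic observables are taken even, so the Jordan–Wigner transformation preserves their locality. We use two known facts about chains with bounded finite range interactions.

* For any such Hamiltonian $H'$ and local $A$, the function $t\mapsto e^{-tH'}Ae^{tH'}$ is entire with values in $\mathcal B$. It is the locally uniform limit of its finite volume versions [15].
* Gibbs states on intervals converge to $\omega$ [15]. Their connected correlations at distance $r$ are at most $K\|A\|\|B\|e^{-\sqrt r/K}$, where $K$ is independent of the interval and locally uniform in the parameters [16].

By the second fact, the derivatives of $\omega(A)$ in $\beta,h_c,h_s$, which are sums of cumulants, grow at most polynomially with the support of $A$. Hence $\omega$ depends smoothly on these parameters as a functional on $\mathcal B$. In particular $(q^\nu,A)=\partial_\nu\omega(A)$, where $\partial_c=\partial/\partial h_c$, $\partial_s=\partial/\partial h_s$ and $\partial_E=-\partial/\partial\beta$.

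By the first fact, $E=e^{-\beta(H+v_0)}e^{\beta H}$ is given by a Dyson series in $\mathcal B$ that is entire in $\beta$ and $v_0$. Define

$$\Lambda(u)=\omega(E)=\lim_{L\to\infty}Z_L(u)/Z_L(0),\qquad f=-\beta^{-1}\ln\Lambda,$$

where $Z_L(u)$ is the partition function of $L$ sites with the impurity. Then $\Lambda$ and its thermodynamic derivatives are holomorphic wherever $v_0(u)$ is. We write $p=\lim L^{-1}\ln Z_L(0)$.

**The overlap.** For local $A$ and small $u$, let $A^{(l)}=\alpha_{x-l}\cdots\alpha_{x-1}(A)$. For large $l$ the map $\alpha_{x-l-1}$ fixes $A^{(l-1)}$, so

$$A^{(l+1)}-A^{(l)}=(\alpha_{x-l-1}-1)(A^{(l)}-A^{(l-1)}).$$

As $\|\alpha-1\|=O(u)$, the limit $\Phi_x(A)=\lim A^{(l)}$ exists in $\mathcal B$. Put $w_x=-i\Phi_x(r_x)$ and $k_x=\Phi_x(\partial_uv_x)$. Equations (6) and (7) give

$$i[H,w_x]=k_x-k_{x+1},$$

so $w$ is a conserved density.

Stationarity gives $\omega(j_0^\nu-j^\nu_1;w_x)+\omega(q^\nu_0;k_x-k_{x+1})=0$. Multiplying by $x$ and summing yields the familiar symmetry $(j^\nu,w)=(q^\nu,k)$.

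By (6), the mean of $A$ with the impurity at $0$ equals the mean of $A^{(l)}$ with the impurity at $-l$. By clustering, the latter tends to $\omega(\Phi_0A)$. Hence $\omega(k)=\partial_uf$, and

$$(j^\nu,w)=\partial_\nu\partial_uf .\tag{14}$$

Suppose that $\sum\lambda_\nu j^\nu$ has zero Drude weight, and put $\mathcal D=\sum\lambda_\nu\partial_\nu$. Mazur's inequality, (14) and $f(0)=0$ force $\mathcal Df=0$ for small $u$. That is,

$$\beta\,\mathcal D\Lambda+\lambda_E\,\Lambda\ln\Lambda=0 .\tag{15}$$

We shall continue this identity to points where the impurity becomes infinitely strong.

**Strong impurities.** Write $H+v_0=H_{\rm out}+V+H_1$. Here $V$ contains the terms inside the block $\{-1,0,1\}$, $H_{\rm out}$ those outside it, and $H_1$ the two connecting bonds. With $H_1(t)=e^{-tH_{\rm out}}H_1e^{tH_{\rm out}}$,

$$E=\sum_k(-1)^k\!\!\int\limits_{0\le t_1\le\dots\le t_k\le\beta}\!\!\!d^kt\;e^{-t_1V}H_1(t_1)e^{-(t_2-t_1)V}\cdots H_1(t_k)e^{-(\beta-t_k)V}\;e^{-\beta H_{\rm out}}e^{\beta H}.\tag{16}$$

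We need two limits $\zeta\to+\infty$ of the finite matrix $V$. Both follow by block diagonalizing it with a similarity $1+O(1/\zeta)$.

(a) Let $V=\zeta V_1+V_2+o(1)$, with $V_1$ diagonalizable and of real spectrum. Let $\epsilon$ be the lowest eigenvalue of $V_1$ and $\Pi$ its spectral projector. Then $e^{-t(V-\zeta\epsilon)}$ is bounded on $[0,\beta]$ and tends to $\Pi e^{-t\Pi V_2\Pi}$ for $t>0$.

(b) Let $V=i\zeta P_0+V_2$, with $V_2$ bounded. Then $e^{-tV}=e^{-it\zeta P_0}e^{-t\bar V_2}+O(1/\zeta)$ on $[0,\beta]$, where $\bar V_2$ is the part of $V_2$ diagonal in $P_0$.

In both cases dominated convergence applies to (16) in $\mathcal B$, so the limits of $\Lambda$ below also hold for its derivatives in $h_c$ and $h_s$. In case (a) the limiting series is that of the Hamiltonian compressed to the range of $\Pi$. Whenever the limiting Hamiltonian is the original chain with $l$ sites removed, it contributes $\lim Z_{L-l}(0)/Z_L(0)=e^{-lp}$.

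### 3.1 Heisenberg model

Take $\omega\propto\exp(-\beta H+h_s\sum S^z_l)$ and suppose that the spin Drude weight vanishes. Then (15) gives $\partial_s\Lambda=0$ for all $u\ne-1/d$.

Let $u\to-\infty$ in (8). This is case (a), with $\Pi=e_{-1}e_0$. We have $\Pi=\iota\pi$ and $\pi\iota=1$, where $\iota$ inserts $\varsigma$ on sites $-1,0$ and $\pi$ contracts sites $0,1$ with $\varsigma^{\rm T}$.

The compression $A\mapsto\pi A\iota$ preserves the magnetization. It sends $e_{-1}$, $e_0$ and $e_0e_{-1}$ to the constants $d$, $d$ and $d^2$. It sends the other $e_x$ to the generators of a chain shorter by two sites.

Thus $\Lambda$, rescaled by a factor independent of $h_s$, tends to $e^{-2p}$. The magnetization $\partial_sp$ must therefore vanish, as claimed in I.

### 3.2 Hubbard model

Here $v_0$ is holomorphic on the Riemann surface of

$$a=\sqrt{1-b^2},\qquad\cos\phi=\frac{\sqrt{(1-b^2)^2-4g^2b^2}}{1-b^2},\qquad b\ne\pm1 .$$

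For $g\ne0$ the two radicands have simple and distinct zeros. The four sheets therefore form one connected surface $\Sigma$.

**The limit $b\to1$.** The coefficient of $P_0$ in $v_0$ is $-4gb^2/(1-b^2)$. Choose $b$ near 1 so that it equals $i\zeta+y$, with $y\in\mathbb C$ and $\zeta\to\infty$ through multiples of $2\pi/\beta$.

Conjugation by $G_0^{1/2}$ does not change $\Lambda$. It turns $a\gamma_0$ and $a\psi_0$ into $aG_0^{\mp1/2}\gamma_0G_0^{\pm1/2}$. These are bounded, because $e^{\pm i\phi}=O(|a|^{-2})$, and they are off diagonal in $P_0$. So case (b) applies, with

$$\bar V_2\to\tfrac i2\gamma_{-1}\cdot\gamma_1+g(\Gamma_{-1}+\Gamma_0+\Gamma_1)+yP_0 .$$

The phases in (16) commute with the other factors and multiply to 1. Site 0 decouples and its neighbours are joined, so that, locally uniformly in $y$,

$$\Lambda\to2e^{-p}\big(e^{-\beta(g+y)}\cosh h_c+e^{\beta g}\cosh h_s\big).\tag{17}$$

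The right side has zeros in $y$. By Hurwitz's theorem, $\Lambda$ has zeros on $\Sigma$.

If $\lambda_E\ne0$, then (15) and analytic continuation make $d\Lambda/\Lambda$ the differential of the meromorphic function $-\beta\mathcal D\Lambda/(\lambda_E\Lambda)$. Such a differential has no residues, so $\Lambda$ could have no zeros. Hence $\lambda_E=0$, and $\mathcal D\Lambda=0$ on all of $\Sigma$. Since $y$ is arbitrary, (17) gives

$$\lambda_c\tanh h_c=\mathcal Dp=\lambda_s\tanh h_s .\tag{18}$$

**The limit $b\to\infty$.** Put $b=-i\zeta$, on the sheet where $a=\zeta+O(\zeta^{-1})$ and $\cos\phi=1+O(\zeta^{-2})$. This is case (a), with

$$V_1=\tfrac12\chi_-\cdot\chi_++2,\qquad\chi_\pm=\gamma_{\pm1}+i\gamma_0 .$$

The $\chi^i_\pm$ square to zero, and $\{\chi_-^i,\chi_+^j\}=-2\delta_{ij}$. Therefore $\Pi=\prod_i(-\chi_-^i\chi_+^i/2)$.

The combination $\xi=\gamma_{-1}+i\gamma_0+\gamma_1$ is a Majorana quartet that anticommutes with $\chi_\pm$. In terms of it,

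$$\gamma_{\pm1}=\xi-\chi_\mp,\qquad\gamma_0=i\xi-i(\chi_++\chi_-).$$

Each monomial in $V_2$, $H_1$ and the charges contains at most one block operator with a given index $i$. On these monomials, compression by $\Pi$ simply replaces $\gamma_{\pm1}$ by $\xi$ and $\gamma_0$ by $i\xi$.

Up to a constant, $V_2=g\Gamma_{-1}+\lim F(\gamma_0,\gamma_1)$. The left side of (13), at $b/a=-i$ and $(X,Y)=(i,1)$, equals $g(1-4+3)=0$. So $V_2$ compresses to $g\Gamma(\xi)$ plus a constant. Both outer bonds now attach to $\xi$, and the charges of the block compress to those of $\xi$ because $1+i^2+1=1$.

The block has become a single Hubbard site. Thus $\Lambda$, rescaled by a factor independent of $h_c$ and $h_s$, tends to $e^{-2p}$. It follows that $\mathcal Dp=0$, and (18) proves (4).

**Small doping.** By pseudospin symmetry, $\Lambda$ and $p$ are even in $h_c$. Suppose that $\partial_c^2\partial_uf$ vanished at $h_c=0$ for all small $u$. Then $\partial_c^2\Lambda$ would vanish at $h_c=0$ on all of $\Sigma$. Equation (17) would give both $\partial_c^2p=1$ and $\partial_c^2p=0$, which is impossible.

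For some fixed small $u$, therefore, (14) gives $|(j^c,w)|\ge c|h_c|$ near $h_c=0$. There $(w,w)$ is bounded and $\delta=O(h_c)$. Mazur's inequality gives $C_{cc}\ge c'\delta^2$, which completes the proof of I.

## 4 Large spin analysis for the lightly doped Hubbard model

Now let $\beta=0$ and, by symmetry, $h=h_c>0$. Higher auxiliary spins were used for the Heisenberg chain by Ilievski, Medenjak and Prosen [9]. Mazur bounds with operators conserved up to boundary terms are due to Prosen and Ilievski [8]. We shall show that each doubling of $n$, up to $n\sim1/h$, contributes of order $\delta^2/U^2$ to $C_{cc}$.

Take $u=\phi$, evaluated at $\pi/4$, with $|\theta|<\pi/2$ and

$$n_0\le n\le1/h,\qquad n_0=\lceil4\max(1,U^{-2})\rceil .$$

By (10), $a^2\ge7/8$, and each of $|b|$, $|\theta'|$ and $nb^2$ is at most $n_0/n$. Here $\theta'=d\theta/d\phi$. Below, $K$ denotes constants that depend only on $h_s$.

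Extend the product state $\omega$ by the weight $e^{2hI^3}$ on the auxiliary spin. It is invariant under every $\alpha_x$ and under the dynamics of $H+v_0$. Put $\|A\|_2^2=\omega(A^\dagger A)$. Since $hn\le1$, on the auxiliary spin and two sites this norm is within a factor $K$ of the normalized Hilbert–Schmidt norm.

Let $T_x=R_{x-1}\cdots R_0$ and $W=-iT_L^{-1}\partial_\phi T_L$. Equations (7) and (11) give

$$i[H+v_0,W]=\partial_\phi v_0-k_L,\qquad k_L=T_L^{-1}(\partial_\phi v_L)T_L,\tag{19}$$

$$W=-\sum_{x=0}^{L-1}T_x^{-1}\big[\alpha_x(\kappa_{x+1})+\tfrac i2\theta'\gamma_x\cdot\gamma_{x+1}\big]T_x .\tag{20}$$

**Relaxation of the auxiliary spin.** Let $B$ be an even observable of one site and the auxiliary spin. Write $B_x$ for its copy at site $x$, and $B(x)=T_x^{-1}B_xT_x$. Let $\mathbb E_x$ average over the sites to the right of $x$; it is an orthogonal projection for $\|\cdot\|_2$. Define $\mathcal E$ by $(\mathcal EB)_x=\mathbb E_x\alpha_x(B_{x+1})$, so that $\mathbb E_xB(x+r)=(\mathcal E^rB)(x)$. We claim that

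$$\|\mathcal E^rB\|_2\le Ke^{-r/(Kn^2)}\|B\|_2\qquad\text{if }\omega(B)=0 .\tag{21}$$

The operator $Z=\alpha_x(B_{x+1})-(\mathcal EB)_x$ has norm $\varepsilon(B)=(\|B\|_2^2-\|\mathcal EB\|_2^2)^{1/2}$. By (12),

$$[Z,\gamma^i_{x+1}]=a\,\alpha_x([B,\psi^i]_{x+1}),\qquad[Z,\alpha_x(\gamma_x^i)]=-a\,[\mathcal EB,\gamma^i]_x .$$

Apply the second identity to $B$ and the first to $B'=\mathcal EB$. They show that the commutators of $B'$ with all $\gamma^i$ and $\psi^i$ have norm at most $K\varepsilon$, where

$$\varepsilon^2=\varepsilon(B)^2+\varepsilon(B')^2=\|B\|_2^2-\|\mathcal E^2B\|_2^2 .$$

For $i\ne j$, equation (9) gives

$$\{\psi^i,\gamma^j\}=-\frac{i\sin\phi}n\Big(4\sum_\mu I^\mu\{[\eta^\mu,\gamma^i],\gamma^j\}+2\Gamma\gamma^i\gamma^j\Big).$$

The anticommutators on the right are numbers, and they form three linearly independent antisymmetric matrices. Solving for $I^\mu/n$ gives $\|[B',I^\mu]\|_2\le Kn\varepsilon$.

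In the normalized Hilbert–Schmidt norm, with normalized trace,

$$\|B'-{\rm tr}B'\|^2\le\sum_i\|[B',\gamma^i]\|^2+\sum_\mu\|[B',I^\mu]\|^2 .$$

This follows by expanding in even Majorana monomials and in spin tensors of rank $l$, on which $\sum_\mu[I^\mu,[I^\mu,\cdot\,]]=l(l+1)$.

Since $\omega(B')=0$, we obtain $\|\mathcal E^2B\|_2\le\|B'\|_2\le Kn\varepsilon$. Equivalently, $(1+(Kn)^{-2})\|\mathcal E^2B\|_2^2\le\|B\|_2^2$, and iteration proves (21).

**The overlap.** Put $N=\sum_{x=2}^{L+3}(x-1)q^c_x$ and $J=\sum_{x=2}^{L+3}j^c_x$. Then

$$i[H+v_0,N]=J-(L+2)j^c_{L+4}.$$

The last term is independent of $W$, and $N$ is independent of $\partial_\phi v_0$. Stationarity and (19) therefore give $\omega(J;W)=\omega(N;k_L)$.

The operator $\mathbb E_{L-1}k_L$ has the form $B(L-1)$ with $B$ independent of $L$. By (21), $\omega(q^c_x;k_L)$ decays exponentially in $L-x$, and $\omega(I^3;k_L)\to0$. Charge conservation gives

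$$\sum_x\omega(q_x^c;k_L)+2\,\omega(I^3;k_L)=\partial_h\,\omega(\partial_\phi v_0).$$

The hopping terms of $v_0$ have zero mean. Hence

$$o_n:=\lim_{L\to\infty}\frac{\omega(J;W)}L=-2\,\partial_\phi(b\sin\phi)\;\partial_h\omega(\kappa).$$

Here $n\,\omega(\kappa)=2\delta\,\omega(I^3)+\omega(P)$, and each of $\delta$, $\omega(I^3)$, $\omega(P)$ is positive and increasing in $h$. Also $\partial_h\omega(I^3)=2\omega(I^3;I^3)\ge n^2/K$. Thus $\partial_h\omega(\kappa)\ge n\delta/K$.

By (10), $\partial_\phi(b\sin\phi)$ has the sign of $U$ and modulus at least $|b|\cos\phi\ge7/(8n|U|)$. All the $o_n$ therefore have the same sign, and

$$|o_n|\ge\frac{\delta}{K|U|}.\tag{22}$$

**The variance.** Put $\boldsymbol\sigma=\mathbf I/n$ and $\tilde{\boldsymbol\eta}=\boldsymbol\eta-\omega(\boldsymbol\eta)$. Since $\alpha_x(\kappa_{x+1})=\kappa(a\gamma_{x+1}-b\gamma_x)$, the bracket in (20) equals

$$4\,\boldsymbol\sigma\cdot\tilde{\boldsymbol\eta}_{x+1}+M_x+(\mathcal E\kappa)_x,\qquad\mathbb E_xM_x=0,\qquad\|M_x\|\le Kn_0/n .$$

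The terms $T_x^{-1}M_xT_x$ are mutually orthogonal.

In $\mathcal E\kappa$ the terms linear in $b$ vanish, because they are odd in $\gamma_{x+1}$. As $|\omega(\boldsymbol\eta)|\le h/2$, it follows that $\|\mathcal E\kappa-\omega(\kappa)\|_2\le K(h+b^2)$. By (21), the centred sum of the $(\mathcal E\kappa)(x)$ has norm at most $Kn(h+b^2)\sqrt L$. Restoring the label $n$, we have shown that

$$\Big\|W_n-\omega(W_n)+4\sum_{x=0}^{L-1}\boldsymbol\sigma_n(x)\cdot\tilde{\boldsymbol\eta}_{x+1}\Big\|_2\le K\Big(\frac{n_0}n+hn\Big)\sqrt L .\tag{23}$$

Now take $n=n_0,2n_0,\dots,2^{m-1}n_0$, with $m=\lfloor\log_2(1/(hn_0))\rfloor$. Give each $n$ its own auxiliary spin, and let $\mathcal W=\sum_n(W_n-\omega(W_n))$. The errors in (23) sum to at most $K\sqrt L$.

Different scales are almost orthogonal. Let $n<n'$, $r=nn'$ and $x\ge r$. For the spin of dimension $n'$, the product $R_{x-1}\cdots R_{x-r}$ conserves $\mathbf I+\sum_{y=x-r}^x\tilde{\boldsymbol\eta}_y$ and preserves $\omega$. The larger spin has therefore hardly turned in $r$ steps:

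$$\|\sigma^\mu_{n'}(x)-\sigma^\mu_{n'}(x-r)\|_2\le\frac2{n'}\Big\|\sum_{y=x-r}^x\tilde\eta^\mu_y\Big\|_2\le K\sqrt{n/n'}.$$

The smaller spin has relaxed. By (21) and $|\omega(\sigma_n^\mu)|\le Khn\le Kn/n'$,

$$\|\mathbb E_{x-r}\,\sigma^\mu_n(x)\|_2\le Ke^{-n'/(Kn)}+Kn/n' .$$

Together these give $|\omega(\sigma^\mu_n(x)\sigma^\mu_{n'}(x))|\le K\sqrt{n/n'}$. Summing over dyadic pairs gives $\|\sum_n\sigma_n^\mu(x)\|_2^2\le Km$ for $x\ge h^{-2}$.

The terms $\sum_n\boldsymbol\sigma_n(x)\cdot\tilde{\boldsymbol\eta}_{x+1}$ are orthogonal for different $x$. With (23), this yields

$$\limsup_{L\to\infty}\|\mathcal W\|_2^2/L\le Km .\tag{24}$$

**The bound.** Fix a time $t$. By the Lieb–Robinson bound [17], the evolutions of $J$ under $H$ and under $H+v_0$ differ in operator norm by $O(1)$ as $L\to\infty$. By (19), the latter evolution changes $W_n$ by $O(1)$. Both $J$ and $W_n$ have fluctuations $O(\sqrt L)$, so

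$$\omega(J(t);W_n)=\omega(J;W_n)+O(\sqrt L),$$

uniformly on bounded time intervals.

Sum over $n$, average over times in $[0,t]$ and apply the Cauchy–Schwarz inequality. Let $L\to\infty$ and then $t\to\infty$. By the mean ergodic theorem, the variance per site of the averaged current tends to $C_{cc}$. Equations (22) and (24) give

$$C_{cc}\ge\frac{(\sum_no_n)^2}{Km}\ge\frac{m\,\delta^2}{KU^2}.$$

Finally, $\delta=\sinh h/(\cosh h+\cosh h_s)$, so $m\ge\frac12\log_2(1/\delta)$ for small $\delta$. This proves II.

A particle–hole transformation of one spin species exchanges charge with spin and reverses the sign of $U$. The bound (5) therefore also holds for the spin current, with the magnetization in place of $\delta$, at any fixed $h_c$.

We have proved the logarithm only at infinite temperature, the regime of (3). At finite temperature our bound is of order $\delta^2$, with a constant that is not explicit. We expect (5) to give the true order at every positive temperature, but neither this extension nor a matching upper bound is proved here.

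## References

1. X. Zotos, F. Naef and P. Prelovšek, Phys. Rev. B **55**, 11029 (1997); *Finite temperature transport in integrable quantum many body systems*, XXXIV Rencontres de Moriond (1999).
2. P. Mazur, Physica **43**, 533 (1969).
3. C. Karrasch, D. M. Kennes and J. E. Moore, arXiv:1408.1891; B. Bertini et al., Rev. Mod. Phys. **93**, 025003 (2021).
4. S. Fujimoto and N. Kawakami, J. Phys. A **31**, 465 (1998).
5. E. Ilievski and J. De Nardis, Phys. Rev. B **96**, 081118 (2017); M. Fava et al., arXiv:2005.05984.
6. E. Ilievski, J. De Nardis, M. Medenjak and T. Prosen, Phys. Rev. Lett. **121**, 230602 (2018); S. Gopalakrishnan, R. Vasseur and B. Ware, PNAS **116**, 16250 (2019).
7. S. Liu, Y. Ma, H. J. Changlani, P. W. Phillips and B. A. Bernevig, arXiv:2604.02426.
8. T. Prosen, Phys. Rev. Lett. **106**, 217206 (2011); E. Ilievski and T. Prosen, Commun. Math. Phys. **318**, 809 (2013).
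9. E. Ilievski, M. Medenjak and T. Prosen, Phys. Rev. Lett. **115**, 120601 (2015).
10. N. Andrei and H. Johannesson, Phys. Lett. A **100**, 108 (1984).
11. B. Pozsgay, Phys. Rev. Lett. **125**, 070602 (2020).
12. B. S. Shastry, Phys. Rev. Lett. **56**, 1529 and 2453 (1986).
13. N. Beisert, J. Stat. Mech. P01017 (2007); G. Arutyunov and S. Frolov, Nucl. Phys. B **804**, 90 (2008).
14. V. Popkov and T. Prosen, Phys. Rev. Lett. **114**, 127201 (2015).
15. H. Araki, Commun. Math. Phys. **14**, 120 (1969); D. Pérez-García and A. Pérez-Hernández, Commun. Math. Phys. **399**, 929 (2023).
16. Y. Kimura and T. Kuwahara, arXiv:2403.11431, Theorem 1.
17. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
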